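\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Examples}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Semisimplicity in towers of recollement]
{Semisimplicity in towers of recollement:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16G10}

\begin{abstract}
We give a short proof of the main theorem of Cox, Martin, Parker and Xi
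on towers of recollement, using only idempotents and restriction. The
semisimplicity criterion in that theorem needs a correction: one must
add that $\dim e_nA_n=\dim A_ne_n$. This condition is necessary for
semisimplicity, and is automatic for the usual diagram algebras. We
construct a tower showing that the criterion is false without it.
\end{abstract}
\maketitle

\section*{Introduction}

Multiplication by an idempotent $e$ in a finite-dimensional algebra $A$
is an exact functor from $A$-modules to $eAe$-modules. It sorts the
simple $A$-modules into two classes.

\begin{introthm}[Green {\cite[\S6.2]{green}}]
The map $L\mapsto eL$ is a bijection, on isomorphism classes, from the
simple $A$-modules not killed by $e$ to the simple $eAe$-modules. The
simple $A$-modules killed by $e$ are the simple $A/AeA$-modules.
\end{introthm}

Cox, Martin, Parker and Xi \cite{cmpx} apply this to chains
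$A_0\subset A_1\subset\cdots$ with idempotents $e_n$ such that
$e_nA_ne_n\cong A_{n-2}$. Their axioms (A1--6) for a \emph{tower of
recollement} abstract a method used by Martin and Saleur for the blob
algebra \cite{ms}. Their main theorem \cite[Theorem 1.1]{cmpx} has two
parts. The first moves homomorphisms between standard modules down the
tower. The second asserts that every $A_n$ is semisimple, provided that
for each $n$ there are no non-zero maps from standard modules in the top
layer to those in the next layer. The proof combines quasi-heredity,
globalisation, filtrations of induced modules and Frobenius reciprocity.

We show that none of these four tools is needed. Inductively, the
radical of a standard module is killed by $e_n$, so any simple submodule
of it belongs to the top layer. Restricting this inclusion to $A_{n-1}$
shows that the standard module belongs to the next layer, where such
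inclusions are forbidden. Thus all standard modules are simple, and a
comparison of dimensions gives semisimplicity.

That comparison uses the equality $\dim e_nA_n=\dim A_ne_n$, which is
not assumed in \cite{cmpx}. It cannot be avoided: \emph{the second part
of the theorem is false as printed}. We therefore prove the first part
as it stands, and the second with this equality added. Every semisimple
algebra satisfies the equality, so our result covers every tower for
which the printed conclusion is true. The application to contour
algebras in \cite{cmpx} is unaffected.

The closest earlier argument is that of \cite{cmpx} itself, and our
restriction step is the adjoint of the induction step there. Wang
\cite{wang} adapted that argument to cellular categories, with $\Ext^1$
in place of $\Hom$ and with analogues of (A4) and (A6) retained. Goodman
and Wenzl \cite{gw} have a different criterion, for cellular towers with
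a Markov trace. Both settings have an involution built in, and for
cellular algebras the passage from simple cell modules to semisimplicity
is due to Graham and Lehrer \cite[(3.8)]{gl}. We have not found the
failure of the general statement recorded; it is quoted unchanged in
\cite[Theorem 3.6]{ap}, for example.

The whole proof is in Section \ref{towers}, and consists of Lemma
\ref{local} and Theorem \ref{main}. Sections \ref{construct} and
\ref{reps} serve only to show that the correction is needed: the first
builds a tower, and the second verifies that it is a counterexample. In
Section \ref{discuss} we consider the part played by each axiom.

\section{Towers of recollement}\label{towers}

Fix a field $k$, finite-dimensional $k$-algebras $A_n$ for $n\geq0$, and
idempotents $e_n\in A_n$, with the convention $e_0=e_1=0$. Modules for
these algebras are finite-dimensional left modules. We recall the axioms
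with the numbering of \cite{cmpx}.

\begin{itemize}
\item[\bf(A1)] \emph{There are algebra isomorphisms
$\Phi_n:A_{n-2}\to e_nA_ne_n$ for $n\geq2$.}
\end{itemize}

Write $L_n(\lambda)$, $\lambda\in\Lambda_n$, for the simple
$A_n$-modules, and let $\Lambda^n$ label those killed by $e_n$. Green's
theorem gives $\Lambda_n=\Lambda^n\sqcup\Lambda_{n-2}$, with
$e_nL_n(\lambda)\cong L_{n-2}(\lambda)$ for $\lambda\in\Lambda_{n-2}$.
So $\Lambda_n$ is the disjoint union of copies $\Lambda_n^m$ of
$\Lambda^m$ for $m=n,n-2,\ldots$; for other $m$ we put
$\Lambda_n^m=\emptyset$. We say that weights in $\Lambda_n^m$ have
\emph{level} $m$.

Put $e_{n,0}=1$ and $e_{n,i}=\Phi_n(e_{n-2,i-1})$ for $1\leq i\leq n/2$,
and $e_{n,i}=0$ for larger $i$. Then $e_{n,i}$ kills exactly the simple
modules of level greater than $n-2i$. Let
$A_{n,i}=A_n/A_ne_{n,i+1}A_n$.

\begin{itemize}
\item[\bf(A2)] \emph{{\rm(i)} Each $A_n/A_ne_nA_n$ is semisimple.}

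\noindent\emph{{\rm(ii)} For $A=A_{n,i}$ and $e=e_{n,i}$, with
$0\leq i\leq n/2$, multiplication $Ae\otimes_{eAe}eA\to AeA$ is
bijective.}
\end{itemize}

Given $\lambda\in\Lambda_n$ of level $m=n-2i$, put $g=e_{n,i+1}$ and
choose a primitive idempotent $f\in A_n$ with $fL_n(\lambda)\neq0$. The
\emph{standard module} is
\begin{equation}\label{std}
\Delta_n(\lambda)=A_nf/A_ngA_nf .
\end{equation}
It is the largest quotient of the projective cover of $L_n(\lambda)$
whose composition factors have level at least $m$, and its head is
$L_n(\lambda)$. If $m=n$ then $g=e_n$, and
$\Delta_n(\lambda)=L_n(\lambda)$ by (A2)(i).

The following fact is well known (compare \cite[Appendix]{donkin}), and
can be read off from \eqref{std}.

\begin{lem}\label{local}
If $\lambda\in\Lambda_{n-2}$ and $M$ is an $A_n$-module, then
\[
e_n\Delta_n(\lambda)\cong\Delta_{n-2}(\lambda)
\quad\text{and}\quad
\Hom(\Delta_n(\lambda),M)\cong\Hom(\Delta_{n-2}(\lambda),e_nM).
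\]
\end{lem}
\begin{proof}
Write $A=A_n$ and $e=e_n$, and identify $A_{n-2}$ with $C=eAe$. Then
$g\in C$, we may choose $f\in C$, and the same pair $f,g$ defines
$\Delta_{n-2}(\lambda)$. The first claim reads $eAf/eAgAf=Cf/CgCf$. Both
spaces in the second claim are $\{x\in fM: gAfx=0\}$, because $fM=f(eM)$
and $gAf=gCf$.
\end{proof}

In particular $e_{n,i}\Delta_n(\lambda)\cong\Delta_m(\lambda)$ is
simple, so the head of $\Delta_n(\lambda)$ is its only composition
factor of level $m$. Hence \eqref{std} agrees with the definition in
\cite{cmpx}.

The remaining axioms compare $A_n$ with $A_{n-1}$. In them, $\res$ and
$\ind$ denote restriction and induction along the inclusion (A3), and a
$\Delta$-filtration is a filtration with standard quotients. We state
(A4) and (A6) for those indices for which their terms are defined.

\begin{itemize}
\item[\bf(A3)] \emph{For $n\geq1$, $A_{n-1}$ is a unital subalgebra of
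$A_n$.}
\item[\bf(A4)] \emph{For $n\geq2$, the $(A_{n-1},A_{n-2})$-bimodules
$A_ne_n$ and $A_{n-1}$ are isomorphic.}
\item[\bf(A5)] \emph{If $\lambda\in\Lambda_n^m$ and $n\geq1$, then
$\res\Delta_n(\lambda)$ has a $\Delta$-filtration whose quotients have
levels $m\pm1$.}
\item[\bf(A6)] \emph{If $\lambda\in\Lambda_n^m$ and $m\geq1$, then
$\Delta_n(\lambda)$ occurs in a $\Delta$-filtration of
$\ind\Delta_{n-1}(\mu)$ for some $\mu$ of level $m-1$.}
\end{itemize}

A \emph{tower of recollement} is a family satisfying (A1--6). We also
name the vanishing hypothesis of \cite[Theorem 1.1(ii)]{cmpx}, and our
condition of balance between left and right.

\begin{itemize}
\item[\bf(V)] \emph{$\Hom(\Delta_n(\lambda),\Delta_n(\mu))=0$ for all
$n$, all $\lambda\in\Lambda_n^n$ and all $\mu\in\Lambda_n^{n-2}$.}
\item[\bf(B)] \emph{$\dim e_nA_n=\dim A_ne_n$ for all $n\geq2$.}
\end{itemize}

\begin{thm}\label{main}
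Assume {\rm(A1)}, {\rm(A2)(i)}, {\rm(A3)} and {\rm(A5)}.

{\rm(i)} If $\lambda\in\Lambda_n^m$ and $\mu\in\Lambda_n^l$, then
\[
\Hom(\Delta_n(\lambda),\Delta_n(\mu))\cong
\begin{cases}
\Hom(\Delta_m(\lambda),\Delta_m(\mu))&\text{if }l\leq m,\\
0&\text{if }l>m.
\end{cases}
\]

{\rm(ii)} If {\rm(V)} holds, then every standard module is simple.

{\rm(iii)} The algebras $A_n$ are all semisimple if and only if {\rm(V)}
and {\rm(B)} hold.
\end{thm}
\begin{proof}
(i) Apply Lemma \ref{local} a total of $(n-m)/2$ times. If $l\leq m$,
the target $\Delta_n(\mu)$ becomes $\Delta_m(\mu)$. If $l>m$, it reaches
$\Delta_l(\mu)$ and is killed at the next step.

(ii) We use induction on $n$. Let $\mu\in\Lambda_n$ have level $l$,
where we may suppose that $l<n$. The module
$e_n\Delta_n(\mu)\cong\Delta_{n-2}(\mu)$ is simple and maps onto
$e_nL_n(\mu)\neq0$, so $e_n$ kills the radical of $\Delta_n(\mu)$. If
this radical is non-zero, a simple submodule of it gives an inclusion
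\[
\Delta_n(\lambda)=L_n(\lambda)\hookrightarrow\Delta_n(\mu),
\qquad\lambda\in\Lambda_n^n .
\]
Restrict to $A_{n-1}$, whose standard modules are simple. By (A5) the
composition factors on the left have level $n-1$, and those on the right
have levels $l\pm1$. Hence $l=n-2$, and the inclusion contradicts (V).

(iii) Assume (V) and (B). The algebras $A_0$ and $A_1$ are semisimple by
(A2)(i). Let $A=A_n$ and $e=e_n$, and suppose inductively that
$C=eAe\cong A_{n-2}$ is semisimple. Write $e$ as a sum of orthogonal
primitive idempotents $f$. Each $Cf$ is a simple module
$L_{n-2}(\lambda)$, so $gAf=gCf=0$ in \eqref{std}. Thus
$Af=\Delta_n(\lambda)$, which is simple by (ii). Its injective hull is
$\Hom_k(fA,k)$, so
\[
\dim Af\leq\dim fA .
\]
Summing over $f$, we see from (B) that equality holds throughout.
Therefore every simple module not killed by $e$ is both projective and
injective. An extension of two simple modules killed by $e$ is an
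$A/AeA$-module, and splits by (A2)(i). So all extensions of simple
modules split, and $A$ is semisimple.

Conversely, over a semisimple algebra the standard modules are simple
and pairwise non-isomorphic, and each $Af$ is its own injective hull.
This gives (V) and (B).
\end{proof}

The same proof applies to a finite tower $A_0\subset\cdots\subset A_N$,
with all hypotheses imposed only for $n\leq N$. In practice (B) is
immediate, as the following cases show. In each of them
\cite[Theorem 1.1]{cmpx} holds exactly as printed.

\begin{ex}\label{examples}
(i) An anti-automorphism of $A_n$ fixing $e_n$ interchanges $e_nA_n$ and
$A_ne_n$, and so gives (B). Reflection of diagrams does this for the
Temperley--Lieb, blob, Brauer and contour algebras with non-zero loop
parameter, and for the algebras of \cite{ap}. The decorated idempotents
allowed in \cite[Section 2]{cmpx} are obtained from a
reflection-invariant diagram by multiplying by a unit, which changes
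neither dimension.

(ii) A $k$-linear contravariant duality on $A_n$-modules which fixes the
simple modules takes the projective cover of each simple module to its
injective hull, preserving composition factors. So $\dim A_nf=\dim fA_n$
for every primitive idempotent $f$, and (B) holds.

(iii) No duality is needed if (A4) holds and, for each $n\geq2$, we have
$e_ne_{n+1}e_n=c_ne_n$ and $e_{n+1}e_ne_{n+1}=c_ne_{n+1}$ with
$c_n\in k^\times$. Indeed, there are isomorphisms of vector spaces
\[
e_nA_n\cong e_nA_{n+1}e_{n+1}\cong e_{n+1}A_{n+1}e_{n+1}
\cong A_{n-1}\cong A_ne_n ,
\]
given in turn by (A4), left multiplication by $e_{n+1}$, (A1) and (A4).
\end{ex}

\section{A tower without duality}\label{construct}

We now take $k=\CC$ and construct a tower of recollement which satisfies
(V) but is not semisimple. Axiom (A4) will come from an adjunction, so
we begin by producing an infinite sequence of adjoint functors.

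We use the \emph{downwards Brauer category} of Sam and Snowden
\cite[(4.2.5)]{ss}. Its objects are finite sets. A morphism $S\to S'$ is
a diagram in which the points of $S'$ are joined by propagating lines to
distinct points of $S$, and the other points of $S$ are paired by arcs.
Composition is concatenation, which never creates a loop.

Let $\cM$ be the category of all functors from this category to complex
vector spaces. The \emph{degree $m$ part} of $M\in\cM$ is its value on
sets of size $m$, a representation of the symmetric group $\Sigma_m$.
Let $P_S\in\cM$ send $S'$ to the span of the diagrams $S\to S'$. Then
$\Hom(P_S,M)=M(S)$, so the $P_S$ are projective and generate $\cM$. Like
any category of modules over a small category, $\cM$ has exact products
and an injective cogenerator. By the special adjoint functor theorem
\cite[V.8]{maclane}, an endofunctor of $\cM$ which preserves limits has
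a left adjoint.

Write $S+*$ for $S$ with a new point adjoined. The shift functor $D$ is
given by $DM(S)=M(S+*)$, where a diagram acts after a propagating line
has been added between the new points. It is exact. Being given by
precomposition, it has a left adjoint $E$ and a right adjoint $U$
\cite[X.3]{maclane}, and adjunction gives
\[
EP_S\cong P_{S+*},\qquad UM(S)\cong\Hom(DP_S,M),
\]
naturally in $S$. Sorting diagrams $S\to S'+*$ by the point joined to
$*$, we find that $DP_S\cong\bigoplus_{s\in S}P_{S-s}$. Hence
\[
UM(S)=\bigoplus_{s\in S}M(S-s).
\]
Here a diagram $S\to S'$ kills the summand $s$ if $s$ lies on an arc. If
$s$ is joined to $s'\in S'$, then the rest of the diagram maps $M(S-s)$
to $M(S'-s')$. In particular $U$ is exact and preserves direct sums.
Separating the summand $s=*$ in $UM(S+*)$ gives
\begin{equation}\label{DU}
DU\cong\id\oplus UD .
\end{equation}

The next lemma is a one-sided form of the familiar branching rule for
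diagram algebras, proved by bending a line; compare
\cite[Section 3]{cmpx} and \cite[Lemma 3.6]{rs}.

\begin{lem}\label{bend}
There is an exact sequence of functors $0\to D\to E\to U\to0$.
\end{lem}
\begin{proof}
The diagrams $S+*\to S'$ in which $*$ lies on an arc span a subobject of
$P_{S+*}$. Moving $*$ from the source to the target identifies this with
$DP_S$. In any other diagram $*$ is joined to some $s'\in S'$, and
deleting this line leaves a diagram $S\to S'-s'$. This identifies the
quotient with $UP_S$. Both maps commute with precomposition by diagrams,
so we have exact sequences $0\to DP_S\to EP_S\to UP_S\to0$, natural in
$S$.

The three functors are right exact and preserve direct sums, so these
maps extend uniquely to natural transformations on $\cM$. Let
$P_\bullet$ be a resolution of $M$ by direct sums of objects $P_S$. As
$U$ is exact, the homology sequence of
$0\to DP_\bullet\to EP_\bullet\to UP_\bullet\to0$ ends with
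$0\to DM\to EM\to UM\to0$.
\end{proof}

An extension of exact functors is exact, so $E$ is exact.

\begin{prop}\label{string}
There are exact endofunctors $T_0=U$, $T_1=D$, $T_2=E$, $T_3,\ldots$ of
$\cM$ such that each $T_{j+1}$ is left adjoint to $T_j$, and each
$T_{j+2}$ is an extension of $T_j$ and $T_{j+1}$ in some order.
\end{prop}
\begin{proof}
Lemma \ref{bend} starts an induction. Suppose that we have
$T_0,\ldots,T_{j+2}$, with an exact sequence
\begin{equation}\label{ext}
0\to Y\to T_{j+2}\to Z\to0,
\end{equation}
where $Y,Z$ are $T_j,T_{j+1}$ in some order. Their left adjoints $Y',Z'$
are $T_{j+1},T_{j+2}$ in the corresponding order, and are exact. As
right adjoints, $Y$ and $Z$ preserve products, and by the five lemma so
does $T_{j+2}$. Being also exact, $T_{j+2}$ preserves limits, and so has
a left adjoint $T_{j+3}$.

Let $I$ be an injective cogenerator. Since $Y'$ is exact, $YI$ is
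injective, and so \eqref{ext} splits when evaluated at $I$. Applying
$\Hom(M,-)$ and adjunction, we obtain an exact sequence
\[
0\to\Hom(Y'M,I)\to\Hom(T_{j+3}M,I)\to\Hom(Z'M,I)\to0 .
\]
It is induced by the transformations $Z'\to T_{j+3}\to Y'$ adjoint to
those in \eqref{ext}. As $\Hom(-,I)$ reflects exactness,
$0\to Z'\to T_{j+3}\to Y'\to0$ is exact. In particular $T_{j+3}$ is an
exact functor.
\end{proof}

\begin{cor}\label{X}
The functors $X_n=T_n\oplus T_{n+1}$, for $n\geq0$, have the following
properties.

{\rm(i)} $X_n$ is exact, and $X_{n+1}$ is its left adjoint.

{\rm(ii)} $X_n$ has a finite filtration by copies of $U$ and $D$, in
which both occur.

{\rm(iii)} The identity functor is a direct summand of $X_{n+1}X_n$.
\end{cor}
\begin{proof}
Parts (i) and (ii) follow at once from Proposition \ref{string}. By
\eqref{DU} the identity is a summand of $T_1T_0$. This property passes
to left adjoints, and taking left adjoints twice turns $T_{j+1}T_j$ into
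$T_{j+3}T_{j+2}$. So the identity is a summand of $T_{j+1}T_j$ for every
even $j$. One of $j=n$ and $j=n+1$ is even, and in either case
$T_{j+1}T_j$ is a summand of $X_{n+1}X_n$.
\end{proof}

Let $\cM_n$ be the full subcategory of objects which are
finite-dimensional in degrees $n,n-2,\ldots$ and zero in all other
degrees. Define
\begin{equation}\label{tower}
Q_0=P_\emptyset,\qquad Q_n=X_nQ_{n-1},\qquad
A_n=\End(Q_n)^{\mathrm{op}} .
\end{equation}
For $n\geq1$ the functor $X_n$ has an exact right adjoint, so every
$Q_n$ is projective. As $U$ raises degrees by one and $D$ lowers them by
one, Corollary \ref{X}(ii) shows that $Q_n\in\cM_n$. Thus $A_n$ is
finite-dimensional.

By Corollary \ref{X}(iii) the functor $X_n$ is faithful. It therefore
embeds $A_{n-1}$ in $A_n$, which gives (A3). For $n\geq2$ choose natural
transformations $\iota:\id\to X_nX_{n-1}$ and $\pi:X_nX_{n-1}\to\id$
with $\pi\circ\iota=1$. Evaluate them at $Q_{n-2}$, and put
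\[
e_n=\iota\circ\pi,\qquad \Phi_n(a)=\iota\circ a\circ\pi .
\]
This gives (A1). By naturality $e_n$ commutes with the subalgebra
$A_{n-2}$, and $\Phi_n(a)=ae_n$, just as for diagram algebras. So it
makes no difference whether the right action on $A_ne_n$ in (A4) is
defined through (A1) or through (A3).

\section{Representations of the tower}\label{reps}

The functor $\Gamma_n=\Hom(Q_n,-)$ is exact, and $A_n$ acts on its
values by precomposition. The definition of $e_n$ and Corollary
\ref{X}(i) give isomorphisms
\begin{equation}\label{dict}
e_n\Gamma_nM\cong\Gamma_{n-2}M,\qquad
\res\Gamma_nM\cong\Gamma_{n-1}X_{n-1}M,
\end{equation}
natural in $M$.

Diagrams never raise the degree. So the lowest degree part of an object
of $\cM$ is a subobject, and it is semisimple by Maschke's theorem.
Hence the simple objects are the $L(\lambda)$, for partitions $\lambda$,
where $L(\lambda)$ is the corresponding simple $\Sigma_{|\lambda|}$-module
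placed in degree $|\lambda|$.

\begin{lem}\label{morita}
The functor $\Gamma_n$ is an equivalence from $\cM_n$ to the category of
$A_n$-modules. The simple module $L_n(\lambda)=\Gamma_nL(\lambda)$ has
level $|\lambda|$.
\end{lem}
\begin{proof}
Objects of $\cM_n$ have finite length, and $Q_n\in\cM_n$ is projective.
By Morita theory it suffices to show that $\Gamma_nL(\lambda)\neq0$
whenever $L(\lambda)\in\cM_n$. This is clear for $n=0$. For $n>0$ the
object $X_{n-1}L(\lambda)$ has a composition factor in $\cM_{n-1}$,
coming from $DL(\lambda)$ if $\lambda\neq\emptyset$ and from
$UL(\lambda)$ otherwise. Now use \eqref{dict} and induction. The claim
about levels follows from \eqref{dict}, since $\Gamma_{n-2}L(\lambda)=0$
when $|\lambda|=n$.
\end{proof}

\begin{thm}\label{counter}
The algebras \eqref{tower} satisfy {\rm(A1--6)} and {\rm(V)}, but $A_n$
is not semisimple for any $n\geq2$.
\end{thm}
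\begin{proof}
We have already checked (A1) and (A3). We use Lemma \ref{morita} to
speak of the degrees of an $A_n$-module.

Let $A=A_{n,i}$, $e=e_{n,i}$ and $m=n-2i\geq0$. An $A$-module $N$
vanishes in degrees below $m$. Its degree $m$ part is therefore a
submodule, and the quotient by it is killed by $e$. So if $N=AeN$, then
$N$ is concentrated in degree $m$; it is then semisimple, and has no
non-zero submodule killed by $e$. We apply this three times. Taking
$i=0$ and $N=A$ gives (A2)(i). Taking $N=Ae\otimes_{eAe}eA$ gives
(A2)(ii), because $e$ kills the kernel of multiplication. Taking
$N=\Delta_n(\lambda)$ with $|\lambda|=m$ gives
$\Delta_n(\lambda)=L_n(\lambda)$. Hence (V) holds, and the
$\Delta$-filtrations of a module are its composition series.

For (A4), the second isomorphism in \eqref{dict} gives
\[
\res(A_ne_n)\cong\res\Gamma_nQ_{n-2}
\cong\Gamma_{n-1}X_{n-1}Q_{n-2}=\Gamma_{n-1}Q_{n-1}=A_{n-1}.
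\]
By naturality in $Q_{n-2}$, this respects the right action of $A_{n-2}$.

Next let $\lambda\in\Lambda_n^m$. The object $X_{n-1}L(\lambda)$ lies in
degrees $m\pm1$. So by \eqref{dict} the module $\res\Delta_n(\lambda)$
is filtered by modules $\Gamma_{n-1}L(\nu)$ with $|\nu|=m\pm1$. Each of
these is $\Delta_{n-1}(\nu)$, or is zero if $|\nu|=n+1$. This proves
(A5). If $m\geq1$, then $X_{n-1}L(\lambda)$ is non-zero in degree $m-1$
by Corollary \ref{X}(ii), and so has a subobject $L(\mu)$ with
$|\mu|=m-1$. Thus
\[
\Hom(\ind\Delta_{n-1}(\mu),\Delta_n(\lambda))\cong
\Hom(\Delta_{n-1}(\mu),\res\Delta_n(\lambda))\neq0 .
\]
As $\Delta_n(\lambda)$ is simple, (A6) follows.

Finally, let $|S|=n\geq2$. The object $P_S\in\cM_n$ is generated in
degree $n$ and is non-zero in degree $n-2$. A semisimple object
generated in degree $n$ is concentrated in that degree. So $P_S$ is not
semisimple, and by Lemma \ref{morita} neither is $A_n$.
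\end{proof}

\begin{rem}
One can see directly that (B) fails. Write $P_m$ for $P_S$ with $|S|=m$.
Then $Q_1=P_1$, and $Q_2\cong P_2\oplus P_2\oplus P_0$ because $T_3$ is
an extension of $D$ and $E$. So $A_2e_2\cong\Hom(Q_2,P_0)$ has dimension
$1$, whereas $e_2A_2\cong\Hom(P_0,Q_2)$ has dimension $3$.
\end{rem}

\section{Discussion}\label{discuss}

The gap in the proof of \cite[Theorem 1.1(ii)]{cmpx} lies in its opening
reduction, which passes from the absence of maps between distinct
standard modules to their absence between distinct indecomposable
projective modules. Two such projectives may, however, share a standard
factor. This happens for the upper triangular $2\times2$ matrices, with
the order for which both standard modules are simple. Theorem
\ref{counter} shows that the other axioms do not exclude such behaviour.

The underlying reason is that (A4--6) are one-sided. If one imposes also
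the mirror image of (A4), then $e_nA_n$ and $A_ne_n$ both have the
dimension of $A_{n-1}$, and (B) follows. This is perhaps the most
natural repair of the axiom scheme. By Theorem \ref{main}(iii), any
repair must imply (B) in the presence of (V).

On the other hand, Theorem \ref{main} makes no use of (A2)(ii), (A4) or
(A6), nor of the assumption in \cite{cmpx} that $k$ is algebraically
closed. To apply the criterion to a tower with a reflection fixing the
$e_n$, it is enough to identify the algebras $e_nA_ne_n$, to check that
the quotients $A_n/A_ne_nA_n$ are semisimple, and to verify the
restriction rule (A5).

\end{document}
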